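\documentclass{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumerate}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ind}{\!\!\uparrow}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[Characters Induced from Centralizers]{On the Constituents of Symmetric Group Characters\\Induced from Centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Swanson determined when a standard tableau of shape $\lambda \vdash n$ can have major index $r$ mod $n$. Equivalently, he found the constituents of the characters of $S_n$ induced from the centralizer of an $n$-cycle. We extend this classification to permutations with any number of cycles, for an explicit range of irreducible characters of the centralizer. The answer is one inequality on Young diagrams, imposed on $\lambda$ and on its transpose. In particular, we find all constituents of every higher Lie module whose parts are even and at least $8$. By contrast, for each fixed odd $m \geq 3$ it is NP-hard to recognize the constituents of the higher Lie modules of type $(m^b)$. For every higher Lie module with parts at least $10$, of either parity, we still find all constituents with at most $n^{2/3}/4$ rows.
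\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

We use the standard language of symmetric functions and complex representations of $S_n$, as in \cite{macdonald,ec2}.

For $\lambda \vdash n$, let $S^\lambda$ be the Specht module, $\chi^\lambda$ its character, and $f^\lambda$ its dimension. Write $\lambda'$ for the transpose of $\lambda$, $\ell(\lambda)$ for its number of rows, and $\bar\lambda \coloneqq (\lambda_2, \lambda_3, \ldots)$. Let $C_n \leq S_n$ be generated by an $n$-cycle, and for $r \in \bZ/n$ let $\chi^r$ send that cycle to $\zeta_n^r$, where $\zeta_n \coloneqq \exp(2\pi i/n)$. Kra\'skiewicz and Weyman \cite{kw} showed that the induced character has Frobenius characteristic
\[ L_{n,r} \coloneqq \Ch \chi^r\ind_{C_n}^{S_n} = \sum_{\lambda \vdash n} a_{\lambda,r}\, s_\lambda, \]
where $a_{\lambda,r}$ counts standard tableaux of shape $\lambda$ with major index $r$ mod $n$. The following result contains Klyachko's theorem \cite{klyachko} at $r=1$ and settled a conjecture of Sundaram at $r=0$.

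\begin{theorem}[Swanson \cite{swanson}]
\label{thm:swanson}
Let $\lambda \vdash n \geq 2$. Then $a_{\lambda,r} = 0$ exactly in the following cases:
\begin{itemize}
\item $\lambda = (n)$ and $r \not\equiv 0$; or $\lambda = (n-1,1)$ and $r \equiv 0$;
\item $\lambda = (1^n)$ and $r \not\equiv \binom n2$; or $\lambda = (2,1^{n-2})$ and $r \equiv \binom n2$;
\item $\lambda \in \{(2,2), (2,2,2)\}$ and $r \equiv \pm 1$; or $\lambda = (3,3)$ and $r \equiv \pm 2$.
\end{itemize}
\end{theorem}

The group $C_n$ is the centralizer of an $n$-cycle, and we ask the same question for other centralizers. Suppose $w \in S_n$ has $b_m$ cycles of length $m$, so that its centralizer is $Z_w = \prod_m C_m \wr S_{b_m}$. An irreducible character $\psi$ of $Z_w$ is labeled by partitions $\nu^{m,r}$, for $m \geq 1$ and $r \in \bZ/m$, with $\sum_r |\nu^{m,r}| = b_m$. In plethystic notation (see \cite{as,macdonald}),
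\begin{equation}
\label{eq:F}
F_\psi \coloneqq \Ch \psi\ind_{Z_w}^{S_n} = \prod_{m,r} s_{\nu^{m,r}}[L_{m,r}].
\end{equation}
The choice $\nu^{m,0} = (b_m)$ gives the action of $S_n$ on the conjugacy class of $w$. The choice $\nu^{m,1} = (b_m)$ gives the \emph{higher Lie module} $\Lie_\mu$, where $\mu$ is the cycle type of $w$. Decomposing $\Lie_\mu$ is Thrall's problem \cite{thrall}. We put $\psi' \coloneqq \psi \otimes \sgn$. Its label is obtained by transposing each $\nu^{m,r}$ for odd $m$ and shifting $r$ by $m/2$ for even $m$.

\begin{definition}
Let $\tilde\nu^{m,r} \coloneqq \nu^{m,r}$ for $r \neq 0$, and let $\tilde\nu^{m,0}$ be $\nu^{m,0}$ with its first row deleted. Set $T_\psi \coloneqq \prod_{m,r} s_{\tilde\nu^{m,r}}$. A partition $\lambda \vdash n$ is \emph{$\psi$-admissible} if some $s_\tau$ occurring in $T_\psi$ satisfies
\begin{equation}
\label{eq:adm}
|\bar\lambda| + |\bar\lambda \cap \tau| \geq 2|\tau|.
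\end{equation}
We make one exception: $(n-1,1)$ is not admissible when $\psi$ is trivial and all cycles of $w$ have the same length.
\end{definition}

\begin{definition}
Put $q(m) \coloneqq \lfloor m/4 \rfloor - 1$ for even $m$ and $q(m) \coloneqq (m-3)/2$ for odd $m$. Call $\psi$ \emph{narrow} if each nonempty $\nu^{m,r}$ has at most $q(m)$ rows when $m$ is even, and at most $q(m)$ cells when $m$ is odd.
\end{definition}

Narrowness excludes the cycle lengths $1,2,3,4,6$ and no others. It places no bound on the number of cycles of a given even length. Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $\psi$ be a narrow irreducible character of $Z_w$ and let $\lambda \vdash n$. Then $S^\lambda$ occurs in $\psi\ind_{Z_w}^{S_n}$ if and only if $\lambda$ is $\psi$-admissible and $\lambda'$ is $\psi'$-admissible.
\end{theorem}

When $w$ is an $n$-cycle, this is Theorem \ref{thm:swanson} for $n = 5$ and $n \geq 7$. For many cycles of one even length it reads as follows.

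\begin{corollary}
\label{cor:rect}
Let $m \geq 8$ be even, let $b \geq 1$, and let $\lambda \vdash n = mb$. Then $s_\lambda$ is absent from $h_b[L_{m,r}]$ exactly in the following cases:
\begin{itemize}
\item $r \neq 0$ and $\lambda_1 - \lambda_2 > n - 2b$; or $r = 0$ and $\lambda = (n-1,1)$;
\item $r \neq m/2$ and $\lambda_1' - \lambda_2' > n - 2b$; or $r = m/2$ and $\lambda = (2,1^{n-2})$.
\end{itemize}
\end{corollary}

Theorem \ref{thm:swanson} has previously been extended to other cyclic subgroups. Following work of Yang--Staroletov \cite{ys} and Velmurugan \cite{velmurugan}, Staroletov \cite{staroletov} found the eigenvalues of every permutation $w$ on every $S^\lambda$. That result allows all cycle lengths, but it concerns $\langle w \rangle$ rather than the larger group $Z_w$. For centralizers, Sundaram \cite{sundaram} determined the conjugacy classes whose permutation modules contain every irreducible. Schocker \cite[Theorem~3.4]{schocker} stated a classification for two cycles of equal length, and Huh--Jung--Kim--Yoo \cite{hjky} recently treated Thrall's problem for two rows. Swanson \cite[\S3]{swanson} observed that his character estimates extend to $C_m \wr S_2$ but cease to work for $C_m \wr S_b$ with $b$ large. Adin--Roichman--Tsilevich \cite{art} obtained asymptotics for the multiplicities when $\lambda_1, \lambda_1' = O(\sqrt n)$, for random cycle types and for several families, including $(m^b)$ with $b = o(m)$. We know of no earlier classification for $\Lie_{(m^b)}$ with $m \geq 3$ and $b$ unbounded.

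Odd cycles must be treated differently from even ones. Unless $\mathrm{P} = \mathrm{NP}$, Corollary \ref{cor:rect} has no efficiently testable analogue for any odd $m \geq 3$.

\begin{theorem}
\label{thm:hard}
Fix $m \geq 3$ and $r \in \bZ/m$. Given $\lambda \vdash mb$ in unary, it is NP-hard to decide whether $s_\lambda$ occurs in $e_b[L_{m,r}]$. If $m$ is odd, the same is true of $h_b[L_{m,r}]$, and in particular of $\Lie_{(m^b)}$.
\end{theorem}

The bound on the number of odd cycles can nevertheless be dropped for shapes without very long columns.

\begin{theorem}
\label{thm:rows}
Suppose every cycle of $w$ has length at least $10$ and every $\nu^{m,r}$ has at most one row. If $\lambda \vdash n$ and $\ell(\lambda) \leq n^{2/3}/4$, then $S^\lambda$ occurs in $\psi\ind_{Z_w}^{S_n}$ if and only if $\lambda$ is $\psi$-admissible.
\end{theorem}

For higher Lie modules, admissibility is a system of linear inequalities.

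\begin{corollary}
\label{cor:lie}
Let $\lambda, \mu \vdash n$, and let $\beta_1 \geq \beta_2 \geq \cdots$ be the multiplicities of the distinct parts of $\mu$, padded with zeros. Consider the condition
\begin{equation}
\label{eq:linear}
n - \lambda_1 + \sum_{i=1}^t (\lambda_{i+1} - \beta_i) \geq \ell(\mu) \qquad \text{for all } t \geq 0.
\end{equation}
\begin{enumerate}[(i)]
\item If all parts of $\mu$ are even and at least $8$, then $S^\lambda$ occurs in $\Lie_\mu$ if and only if both $\lambda$ and $\lambda'$ satisfy \eqref{eq:linear}.
\item If all parts of $\mu$ are at least $10$ and $\ell(\lambda) \leq n^{2/3}/4$, then $S^\lambda$ occurs in $\Lie_\mu$ if and only if $\lambda$ satisfies \eqref{eq:linear}.
\end{enumerate}
\end{corollary}

The proofs estimate no character sums over $Z_w$. Instead, we use Theorem \ref{thm:swanson} in degree $m/2$ to find a square $A^2$ inside $L_{m,r}$. The Cauchy identity writes $h_b[A^2]$ as a sum of squares. This replaces a question about plethysm with one about the ordinary power $A^b$, which can be answered uniformly in $b$.

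Section \ref{sec:background} collects the known results we need. Section \ref{sec:squares} constructs the squares. In Section \ref{sec:proofs} we prove Theorems \ref{thm:main} and \ref{thm:rows} and the corollaries, and in Section \ref{sec:hard} we prove Theorem \ref{thm:hard}. Section \ref{sec:limits} discusses the cases that remain.

\section{Background}
\label{sec:background}

Diagrams are drawn in English notation. For Schur-positive $G$ and $H$, we write $\lambda \in G$ if $s_\lambda$ occurs in $G$, and $G \geq H$ if $G - H$ is Schur-positive. Products and plethysms of Schur-positive functions are Schur-positive and respect this order. From \cite[I.8]{macdonald} we recall
\begin{gather}
s_{\nu/\pi}[G+H] = \sum_{\pi \subseteq \eta \subseteq \nu} s_{\eta/\pi}[G]\, s_{\nu/\eta}[H], \label{eq:sum} \\
h_b[GH] = \sum_{\nu \vdash b} s_\nu[G]\, s_\nu[H], \qquad G^b = \sum_{\nu \vdash b} f^\nu s_\nu[G]. \label{eq:cauchy}
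\end{gather}
For homogeneous $G$, the involution $\omega \colon s_\lambda \mapsto s_{\lambda'}$ sends $s_\nu[G]$ to $s_\nu[\omega G]$ if $\deg G$ is even, and to $s_{\nu'}[\omega G]$ if $\deg G$ is odd.

Suppose $G \geq qH$. Iterating \eqref{eq:sum}, and keeping a term which adds one row or one cell at a time, gives
\begin{equation}
\label{eq:chain}
s_{\nu/\pi}[G] \geq \prod_t h_{\nu_t - \pi_t}[H] \ \text{ if } \ell(\nu) \leq q,
\qquad
s_\nu[G] \geq H^{|\nu|} \ \text{ if } |\nu| \leq q.
\end{equation}
Highest weight vectors in a symmetric algebra have nonzero product, so
\begin{equation}
\label{eq:semigroup}
\lambda \in h_b[G] \text{ and } \kappa \in h_c[G] \quad \Longrightarrow \quad \lambda + \kappa \in h_{b+c}[G].
\end{equation}

We freely use the following standard facts about Littlewood--Richardson coefficients.
\begin{itemize}
\item If $\lambda \in s_\alpha s_\beta$, then $\alpha, \beta \subseteq \lambda$, $\lambda_1 \leq \alpha_1 + \beta_1$, and $\ell(\lambda) \leq \ell(\alpha) + \ell(\beta)$. If $\alpha \subseteq \lambda$, then $\lambda \in s_\alpha s_\beta$ for some $\beta$.
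\item The triples $(\alpha,\beta,\lambda)$ with $\lambda \in s_\alpha s_\beta$ are closed under addition. By transposing, they are also closed under taking unions of multisets of rows.
\item A skew Schur function contains the partition with the same row lengths as the skew shape, and also the partition with the same column lengths.
\end{itemize}
The operator which removes one cell from a Schur function in all ways is the derivation $\partial/\partial p_1$. Applying its powers to a product shows that
\begin{equation}
\label{eq:leibniz}
\rho \subseteq \tau \text{ for some } \tau \in \prod_i s_{\nu^i}
\quad \Longleftrightarrow \quad
\rho \in \prod_i s_{\rho^i} \text{ for some } \rho^i \subseteq \nu^i.
\end{equation}

\begin{definition}
Let $\cB(n,j) \coloneqq \{\lambda \vdash n : \lambda_1, \lambda_1' \leq n-j\}$. A Schur-positive function, homogeneous of degree $n > 2j$, is \emph{$j$-full} if it contains every member of $\cB(n,j)$.
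\end{definition}

\begin{theorem}[{Giannelli--Law \cite[\S3]{gl}}]
\label{thm:box}
Let $0 \leq j < n/2$ and $0 \leq j' < n'/2$. The partitions occurring in the products $s_\alpha s_\beta$ with $\alpha \in \cB(n,j)$ and $\beta \in \cB(n',j')$ are exactly those in $\cB(n+n',j+j')$. In particular, the product of a $j$-full function and a $j'$-full function is $(j+j')$-full.
\end{theorem}

Gao--Orelowitz--Yong \cite{goy} showed that every partition of even size occurs in the square of a Schur function. We include a proof because we need bounds on that Schur function.

\begin{lemma}
\label{lem:half}
If $|\lambda|$ is even, then $\lambda \in s_\rho^2$ for some $\rho$ with $\rho_1 \leq \lceil \lambda_1/2 \rceil$ and $\ell(\rho) \leq (\lambda_1' + \lambda_2')/2$.
\end{lemma}

\begin{proof}
An even row $(2x)$ occurs in $s_{(x)}^2$. List the odd rows in decreasing order and pair them consecutively. A pair $(2x+1,2y+1)$ with $x \geq y$ occurs in $s_{(x+1,y)}^2$ by the Clebsch--Gordan rule. Let $\rho$ be the union of all these partitions $(x)$ and $(x+1,y)$. Then $\lambda \in s_\rho^2$ and $\rho_1 \leq \lceil \lambda_1/2 \rceil$. At least half of the $\lambda_1' - \lambda_2'$ rows of length $1$ come second in their pair, and these contribute no row to $\rho$.
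\end{proof}

For odd cycles we need two estimates. The first is the Fomin--Lulov bound \cite{fl}, in the form obtained from Stirling's formula in \cite[\S4]{swanson}. If $\alpha \vdash m$ and $g \in C_m$ has order $d$, then
\begin{equation}
\label{eq:fl}
\frac{|\chi^\alpha(g)|}{f^\alpha} \leq \frac{\exp(1/12)}{\sqrt d} \left( \frac{\sqrt{2\pi m}}{f^\alpha} \right)^{1-1/d}.
\end{equation}
The second comes from the list of smallest character degrees.

\begin{theorem}[Rasala \cite{rasala}]
\label{thm:rasala}
If $m \geq 9$ and $\alpha \in \cB(m,2)$, then $f^\alpha \geq m(m-3)/2$. If $m \geq 15$ and $\alpha \in \cB(m,3)$, then $f^\alpha \geq m(m-1)(m-5)/6$.
\end{theorem}

The character tables of $S_7$ and $S_9$ also give $f^\alpha \geq 14$ on $\cB(7,2)$ and $f^\alpha \geq 42$ on $\cB(9,3)$.

\section{Squares inside the Cyclic Characters}
\label{sec:squares}

For $c \geq 3$, let $A_c$ be the sum of $s_\alpha$ over all non-rectangular $\alpha \vdash c$. We first show that $h_b[A_c^2]$ is $2b$-full. We then compare these squares with $L_{m,r}$.

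\begin{lemma}
\label{lem:skew}
If a skew shape $\theta$ has at least three cells and is not a rectangle, then $s_\theta$ has a non-rectangular constituent.
\end{lemma}

\begin{proof}
Suppose not. Then all nonempty rows of $\theta$ have one length $u$, and all nonempty columns have one length $v$. The $v$ rows meeting the last column form a rectangle $Q = (u^v)$, which exhausts the columns it meets. By induction, $\theta$ consists of $t \geq 2$ copies of $Q$ sharing no row or column, so $s_\theta = s_Q^t$.

The shape $((2u)^{v-1},2u-1,1)/Q$ is the disjoint union of a single cell and $Q$ with its corner removed. Hence $((2u)^{v-1},2u-1,1) \in s_Q^2$. Adding $t-2$ further copies of $Q$ gives $((tu)^{v-1},tu-1,1) \in s_Q^t$. This partition is not a rectangle, since $tuv \geq 3$.
\end{proof}

\begin{lemma}
\label{lem:power}
For $c \geq 3$ and $b \geq 2$, the function $A_c^b$ is $b$-full.
\end{lemma}

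\begin{proof}
First take $b=2$ and $\rho \in \cB(2c,2)$. By Theorem \ref{thm:box}, $\rho \in s_\alpha s_\beta$ for some $\alpha, \beta \in \cB(c,1)$. We are done unless one of these is a rectangle $(u^v)$, necessarily with $u,v \geq 2$. In that case $\rho$ properly contains $(u^v)$, and after transposing we may assume $\rho_1 > u$. So $\rho$ contains the non-rectangular partition $\gamma \coloneqq (u+1,u^{v-2},u-1)$ of $c$.

The cell $(v,u)$ lies in $\rho/\gamma$, while the cells above it and to its left lie in $\gamma$. If $\rho/\gamma$ were a rectangle, $(v,u)$ would be its top left cell, so it would avoid the first row and column. Then $\rho_1 = u+1$ and $\ell(\rho) = v$, and the rectangle would have at most two cells, contrary to $c \geq 3$. Lemma \ref{lem:skew} therefore applies to $\rho/\gamma$ and gives $\rho \in A_c^2$.

Now let $P \coloneqq \sum_{\alpha \in \cB(c,1)} s_\alpha$. We have shown that $A_c^2 \leq A_cP \leq P^2$ all have the same constituents. Replacing one factor at a time, so do $A_c^b$ and $P^b$ for $b \geq 2$. The latter is $b$-full by Theorem \ref{thm:box}.
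\end{proof}

\begin{proposition}
\label{prop:square}
For $c \geq 3$ and $b \geq 1$, the function $h_b[A_c^2]$ is $2b$-full.
\end{proposition}

\begin{proof}
Lemma \ref{lem:power} covers $b=1$, so let $b \geq 2$ and $\lambda \in \cB(2cb,2b)$. We have $\lambda_1 + \lambda_2 + \lambda_1' + \lambda_2' \leq 2cb+4$. Since $\omega$ fixes $h_b[A_c^2]$, we may transpose if necessary and assume
\[ \lambda_1' + \lambda_2' \leq cb+2 \leq 2(c-1)b. \]
Lemma \ref{lem:half} then gives $\rho \in \cB(cb,b)$ with $\lambda \in s_\rho^2$. By Lemma \ref{lem:power} we have $\rho \in A_c^b$, so by \eqref{eq:cauchy} there is $\nu \vdash b$ with $\rho \in s_\nu[A_c]$. Using \eqref{eq:cauchy} again,
\[ h_b[A_c^2] \geq s_\nu[A_c]^2 \geq s_\rho^2 \geq s_\lambda. \qedhere \]
\end{proof}

The next proof passes through an intermediate wreath product. Wreath products also enter Velmurugan's proof of Theorem \ref{thm:swanson} in \cite{velmurugan}.

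\begin{lemma}
\label{lem:even}
If $m = 2c \geq 8$, then $L_{m,r} \geq q(m) A_c^2$ for all $r$.
\end{lemma}

\begin{proof}
Let $x \coloneqq (1\,3\,\cdots\,m-1)$ and $z \coloneqq (1\,2)(3\,4)\cdots(m-1\ m)$. They generate $W = C_c \wr S_2$, which contains the long cycle $xz$. Each pair $\{s,t\}$ of distinct residues mod $c$ labels a two-dimensional irreducible of $W$, on which the eigenvalues of $xz$ are the two square roots of $\zeta_c^{s+t}$. The other irreducibles are given by $x \mapsto \zeta_c^s$, $z \mapsto \pm 1$. Inducing $\chi^r$ first to $W$ and then to $S_m$, we obtain
\begin{equation}
\label{eq:double}
L_{m,r} = \sum_{\substack{\{s,t\},\ s \neq t \\ s+t \equiv r \ (c)}} L_{c,s}L_{c,t}
+ \sum_{2s \equiv r \ (m)} h_2[L_{c,s}]
+ \sum_{2s+c \equiv r \ (m)} e_2[L_{c,s}],
\end{equation}
where $s,t \in \bZ/c$. Call $s$ \emph{good} if $2s \not\equiv 0 \pmod c$. Theorem \ref{thm:swanson} shows that $L_{c,s} \geq A_c$ for good $s$, and that $L_{c,0} + L_{c,c/2} \geq A_c$ when $c$ is even. We must find $\lfloor c/2 \rfloor - 1$ copies of $A_c^2$ in \eqref{eq:double}.

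If $c$ is odd, the first sum has $(c-1)/2$ terms, and at most one involves a residue which is not good. If $c$ is even and $c \mid r$, it has $c/2-1$ terms, all with good residues.

Finally, suppose $c$ is even and $c \nmid r$. For odd $r$ the first sum has $c/2$ terms. For even $r$ it has $c/2-1$ terms, and the other two sums each have one term, with $s$ good. Together those two contribute at least $h_2[A_c] + e_2[A_c] = A_c^2$. It thus suffices to see that the residues $0$ and $c/2$ cost only one copy. If they are paired with each other, we discard that term. Otherwise their partners are good, and the two terms sum to at least $(L_{c,0} + L_{c,c/2})A_c \geq A_c^2$.
\end{proof}

For odd $m$ we follow the character-theoretic method of \cite{swanson}.

\begin{lemma}
\label{lem:odd}
Let $m = 2c+1 \geq 5$ and $r \in \bZ/m$.
\begin{enumerate}[(i)]
\item We have $a_{\alpha,r} \geq q(m)$ for all $\alpha \in \cB(m,2)$.
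\item If $m \geq 11$, then $L_{m,r} \geq h_1A_c^2$ and $L_{m,r} \geq s_{(2,1)}A_{c-1}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $q \coloneqq q(m) = c-1$. By Theorem \ref{thm:swanson}, a non-rectangular $\gamma$ has $f^\gamma \geq |\gamma|-1$. Hence $qA_c \leq h_1^c$ and $(q-1)A_{c-1} \leq h_1^{c-1}$ in (ii). Also $2s_{(2,1)} \leq h_1^3$, and $2(q-1)^2 \geq q^2$ for $q \geq 4$. Both products in (ii) are therefore at most $h_1^m/q^2$, and their constituents lie in $\cB(m,2)$. So, fixing $\alpha \in \cB(m,2)$ and writing $f \coloneqq f^\alpha$, it is enough to prove
\begin{equation}
\label{eq:goal}
a_{\alpha,r} \geq q, \qquad \text{and} \qquad a_{\alpha,r} \geq f/q^2 \ \text{ if } m \geq 11.
\end{equation}

Since $m$ is odd, $C_m$ acts freely on points and on two-element subsets. It follows that $S^{(m-2,2)}$ restricts to $q$ copies of the regular representation, and $S^{(m-2,1,1)}$ restricts to $q$ copies plus one trivial representation. The transposed shapes have the same restrictions. As $mq+1 \leq q^3$ for $q \geq 4$, these shapes satisfy \eqref{eq:goal}.

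We may now assume $\alpha \in \cB(m,3)$, so $m \geq 7$. By Frobenius reciprocity,
\[ m\,a_{\alpha,r} \geq f - \Sigma, \qquad \text{where } \Sigma \coloneqq \sum_{1 \neq g \in C_m} |\chi^\alpha(g)|. \]
Each generator of $C_m$ contributes at most $1$ to $\Sigma$, by the Murnaghan--Nakayama rule.

If $m$ is prime, then $\Sigma < m \leq f/q$, so $a_{\alpha,r} > (1-1/q)f/m \geq q-1$. Since $q(q-1) \geq m$ for $q \geq 4$, both parts of \eqref{eq:goal} follow.

If $m=9$, an element of order $3$ contributes at most $3! = 6$, because a partition of $3j$ has at most $j$ removable ribbons of length $3$. Thus $9a_{\alpha,r} \geq 42-12-6$, and $a_{\alpha,r} \geq 3$.

In the remaining cases $m = 15$ or $m \geq 21$, and $f \geq m(m-1)(m-5)/6$. Each $g \neq 1$ has order at least $3$, so \eqref{eq:fl} gives $|\chi^\alpha(g)|/f \leq 1.2\,(m/f^2)^{1/3}$. For $m=15$ we get $\Sigma/f \leq 6 \cdot 0.06 + 8/350 < 1/2$. Hence $a_{\alpha,r} \geq f/30$, which suffices since $q=6$ and $f \geq 350$. For $m \geq 21$ we get
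\[ \frac{\Sigma}{f} \leq 1.2 \left( \frac{36}{(m-5)^2} \right)^{1/3} < \frac23. \]
Hence $a_{\alpha,r} \geq f/(3m)$, which suffices since $3m \leq q^2$ and $(m-1)(m-5)/18 \geq q$.
\end{proof}

\section{Proof of the Main Results}
\label{sec:proofs}

We first show that admissibility is always necessary. We then show that it is sufficient for shapes with a very long first row. Section \ref{sec:squares} will supply the other shapes.

Enumerate the nonempty labels of $\psi$ as $\nu^i = \nu^{m_i,r_i}$. Let $k \coloneqq \sum_i |\nu^i|$ be the number of cycles of $w$, and let $\tilde k \coloneqq \sum_i |\tilde\nu^i|$ be the degree of $T_\psi$. Put $E_i \coloneqq h_{m_i}$ if $r_i = 0$, and $E_i \coloneqq s_{(m_i-1,1)}$ otherwise. The standard representation of $S_m$ contains each nontrivial character of $C_m$ once. So $L_{m_i,r_i} - E_i$ is Schur-positive, and its constituents $\alpha$ all have $|\bar\alpha| \geq 2$.

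Write $H[1+X]$ for the result of adjoining a variable equal to $1$. Then $s_\lambda[1+X] = \sum_\eta s_\eta$, summed over all $\eta$ for which $\lambda/\eta$ is a horizontal strip. Every such $\eta$ contains $\bar\lambda$, and $\bar\lambda$ is one of them.

\begin{proposition}
\label{prop:necessary}
For any irreducible character $\psi$ of $Z_w$, every $\lambda \in F_\psi$ is $\psi$-admissible.
\end{proposition}

\begin{proof}
We have $L_{m_i,r_i}[1+X] = \delta_i + h_1 + R_i$. Here $\delta_i$ is $1$ if $r_i=0$ and $0$ otherwise, and $R_i$ is Schur-positive with no terms of degree below $2$. By \eqref{eq:F} and \eqref{eq:sum},
\[ F_\psi[1+X] = \prod_i \ \sum_{\pi^i \subseteq \eta^i \subseteq \nu^i} s_{\pi^i}\; s_{\eta^i/\pi^i}[R_i]\; s_{\nu^i/\eta^i}[\delta_i]. \]
Choose a term of this expansion containing $s_{\bar\lambda}$. Since $s_{\nu^i/\eta^i}[\delta_i] \neq 0$, we have $\eta^i \supseteq \tilde\nu^i$. With $\rho^i \coloneqq \pi^i \cap \tilde\nu^i$, comparing degrees gives
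\[ |\bar\lambda| \geq \sum_i \bigl(|\pi^i| + 2|\eta^i/\pi^i|\bigr) \geq \sum_i \bigl(|\rho^i| + 2|\tilde\nu^i/\rho^i|\bigr) = 2\tilde k - \sum_i |\rho^i|. \]
The diagram $\bar\lambda$ contains a constituent of $\prod_i s_{\pi^i} \leq \prod_i s_{\rho^i}h_1^{|\pi^i/\rho^i|}$, and hence contains some $\rho \in \prod_i s_{\rho^i}$. By \eqref{eq:leibniz}, $\rho$ lies inside some $\tau \in T_\psi$. Then $|\bar\lambda \cap \tau| \geq \sum_i |\rho^i|$, which gives \eqref{eq:adm}.

For trivial $\psi$, the multiplicity of $(n-1,1)$ is one less than the number of orbits of $Z_w$ on $\{1,\ldots,n\}$. There is one orbit for each cycle length, which accounts for the exception.
\end{proof}

\begin{proposition}
\label{prop:long}
Suppose $\ell(\nu^i) \leq q(m_i)$ for all $i$. If $\lambda$ is $\psi$-admissible and $|\bar\lambda| < 2k$, then $\lambda \in F_\psi$.
\end{proposition}

\begin{proof}
For nonzero homogeneous Schur-positive $H$, let $\low(H)$ be the component of least degree in $H[1+X]$. It is obtained by keeping the constituents of $H$ with the longest first row and deleting that row. The map $\low$ is multiplicative, and $\low(s_\pi[H]) = s_\pi[\low(H)]$ whenever $\low(H)$ has positive degree. Since $h_m[1+X] = 1 + h_1 + \cdots + h_m$, we also have $\low(s_\pi[h_m]) = s_{\bar\pi}$.

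Let $D_i \coloneqq s_{(m_i-2,2)} + s_{(m_i-2,1,1)}$, so that $\low(D_i) = h_1^2$. If $m_i = 2c$, then $D_i \leq s_{(c-1,1)}^2 \leq A_c^2$. So Lemmas \ref{lem:even} and \ref{lem:odd}(i) give $L_{m_i,r_i} \geq E_i + q(m_i)D_i$ for both parities. For any partitions $\pi^i \subseteq \nu^i$, \eqref{eq:sum} and \eqref{eq:chain} now yield
\[ F_\psi \geq PG, \qquad P \coloneqq \prod_i s_{\pi^i}[E_i], \qquad G \coloneqq \prod_{i,t} h_{\nu^i_t - \pi^i_t}[D_i]. \]
Put $j \coloneqq k - \sum_i |\pi^i|$. Then $\low(G) \geq h_j[h_1^2] = \sum_{\gamma \vdash j} s_\gamma^2$. By Lemma \ref{lem:half}, $\low(G)$ contains every partition of $2j$. We choose the $\pi^i$ according to $d \coloneqq |\bar\lambda|$.

\emph{Case 1: $d \leq 2\tilde k$.} Take $\tau$ as in \eqref{eq:adm} and a partition $\rho \subseteq \bar\lambda \cap \tau$ of size $2\tilde k - d$. By \eqref{eq:leibniz}, $\rho \in \prod_i s_{\rho^i}$ for some $\rho^i \subseteq \tilde\nu^i$. Set $\pi^i \coloneqq \rho^i$ if $r_i \neq 0$, and $\pi^i \coloneqq (\nu^i_1,\rho^i)$ if $r_i = 0$. Then $\low(P) = \prod_i s_{\rho^i}$ and $j = \tilde k - |\rho|$, so $2j = d - |\rho|$. Since $\rho \subseteq \bar\lambda$, we get $\bar\lambda \in \low(P)\low(G)$. Hence $\lambda \in PG$.

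\emph{Case 2: $2\tilde k < d < 2k$.} If $d=1$, then $\tilde k = 0$, so $\psi$ is trivial and $\lambda = (n-1,1)$. Admissibility then says that $Z_w$ is intransitive, so $\lambda \in F_\psi$.

Let $d \geq 2$. The first rows of the $\nu^i$ with $r_i=0$ have $k - \tilde k$ cells in all. Taking the $\pi^i$ inside these rows, and empty when $r_i \neq 0$, we can arrange that $j = \lfloor d/2 \rfloor$. Then $1 \leq j < k$, and $P \geq h_u$ where $u \coloneqq \deg P \geq 1$. Choose $\gamma \subseteq \bar\lambda$ of size $2j$. The partition $\kappa \coloneqq (n-u-2j,\gamma)$ occurs in $G$ and is contained in $\lambda$. All $m_i$ are at least $5$, so $\kappa_1 = \deg G - 2j \geq 3j \geq d \geq \lambda_2$. As $\lambda/\kappa$ has at most one cell below the first row, it is a horizontal strip. Pieri's rule gives $\lambda \in PG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $F_{\psi'} = \omega F_\psi$, and $\psi'$ is also narrow. Necessity follows from Proposition \ref{prop:necessary}.

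For sufficiency, we claim that $F_\psi$ is $2k$-full. If $m_i = 2c$, then Lemma \ref{lem:even} and \eqref{eq:chain} give
\[ s_{\nu^i}[L_{m_i,r_i}] \geq \prod_t h_{\nu^i_t}[A_c^2]. \]
If $m_i$ is odd, then Lemma \ref{lem:odd}(i) and \eqref{eq:chain} give
\[ s_{\nu^i}[L_{m_i,r_i}] \geq \Bigl( \sum_{\alpha \in \cB(m_i,2)} s_\alpha \Bigr)^{|\nu^i|}. \]
Both right-hand sides are $2|\nu^i|$-full, by Proposition \ref{prop:square} and Theorem \ref{thm:box}. Multiplying over $i$ proves the claim.

Thus every $\lambda \in \cB(n,2k)$ occurs. Any other $\lambda$ has $n - \lambda_1 < 2k$ or $n - \lambda_1' < 2k$, and we apply Proposition \ref{prop:long} to $(\lambda,\psi)$ or to $(\lambda',\psi')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rows}]
By Propositions \ref{prop:necessary} and \ref{prop:long}, it suffices to show that $\lambda \in F_\psi$ when $\lambda_1 \leq n-2k$. Let $k_1$ be the number of cycles of odd length. Then $k \leq n/10$ and $k_1 \leq n/11$.

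By \eqref{eq:cauchy}, $h_b[HA_c^2] \geq h_b[H]\,h_b[A_c^2]$ for Schur-positive $H$. Apply this to the odd cycles using Lemma \ref{lem:odd}(ii), and apply Lemma \ref{lem:even} to the even cycles. Since $h_bh_{b'} \geq h_{b+b'}$, Proposition \ref{prop:square} and Theorem \ref{thm:box} give
\[ F_\psi \geq h_{k_1}G_1 \qquad \text{and} \qquad F_\psi \geq h_{k_1}[s_{(2,1)}]\,G_3, \]
where $G_1$ and $G_3$ are $2k$-full, of degrees $n-k_1$ and $n-3k_1$.

Suppose $\lambda_1 \geq k_1$. Delete the bottom cell from each of the last $k_1$ columns of $\lambda$ to obtain $\kappa$. Both $\kappa_1 = \max(\lambda_1 - k_1,\lambda_2)$ and $\ell(\kappa)$ are at most $n-k_1-2k$. So $\kappa \in G_1$, and $\lambda \in h_{k_1}G_1$.

Now suppose $\lambda_1 < k_1$. All rows and columns of $\lambda$ have length at most $n/4 \leq n-3k_1-2k$, so every $\kappa \subseteq \lambda$ of size $n-3k_1$ occurs in $G_3$. It is therefore enough to find a constituent of $h_{k_1}[s_{(2,1)}]$ inside the diagram $\lambda$. Since $h_b \leq h_{k_1}h_{b-k_1}$, a constituent of $h_b[s_{(2,1)}]$ with any $b \geq k_1$ will do.

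The $\GL_d$-module with character $s_{(2,1)}$ has dimension $N = d(d^2-1)/3$, and its top exterior power is $\det^{d^2-1}$. Applying $\omega$, the rectangle $Q_d$ with $d$ columns of length $d^2-1$ occurs in $h_N[s_{(2,1)}]$. Note that $Q_1$ is empty.

Split the columns of $\lambda$, padded with empty columns, into consecutive blocks of widths $d_1, d_2, \ldots$ as follows. Take each $d_i \geq 1$ as large as possible subject to the last column of the block having length at least $d_i^2-1$. The $d_i$ weakly decrease, so $\sigma \coloneqq \sum_i Q_{d_i}$ is contained in $\lambda$. By \eqref{eq:semigroup}, $\sigma \in h_{|\sigma|/3}[s_{(2,1)}]$.

It remains to bound $|\sigma|$. By maximality of $d_i$, the columns in block $i+1$ have length at most $d_i^2+2d_i-1$. If $d_i \geq 2$, that block has at most $d_i(d_i^2+2d_i-1) \leq \frac73|Q_{d_i}|$ cells. The blocks $i+1$ with $d_i=1$ have at most $2\lambda_1 < 2n/11$ cells in total. The first block has at most
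\[ \ell(\lambda)\sqrt{\ell(\lambda)+1} \leq \sqrt2\,\ell(\lambda)^{3/2} \leq \frac{\sqrt2}{8}\,n < \frac{2n}{11} \]
cells. Hence $n < \frac73|\sigma| + \frac{4n}{11}$, so $|\sigma|/3 > n/11 \geq k_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rect}]
If $r=0$, then $T_\psi = 1$ and only $(n-1,1)$ is inadmissible. If $r \neq 0$, then $T_\psi = h_b$, and \eqref{eq:adm} reads $|\bar\lambda| + \min(\lambda_2,b) \geq 2b$. Since $|\bar\lambda| \geq \lambda_2$, this is equivalent to $n - \lambda_1 + \lambda_2 \geq 2b$. The same applies to $\psi'$ with $r + m/2$ in place of $r$. Now use Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lie}]
Here $T_\psi = h_\beta$, and in (i) also $T_{\psi'} = h_\beta$. The constituents of $h_\beta$ are the partitions $\tau$ of $k = \ell(\mu)$ which dominate $\beta$. Each satisfies
\[ |\bar\lambda \cap \tau| \leq j \coloneqq \min_{t \geq 0} \Bigl( \sum_{i \leq t} \bar\lambda_i + \sum_{i>t} \beta_i \Bigr). \]
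To attain this bound, let $\rho$ consist of the first $j$ cells of $\bar\lambda$, read row by row, and add $k-j$ cells to its first row to form $\tau$. For $t \geq 1$, the first $t$ rows of $\tau$ have
\[ \min\Bigl(j, \sum_{i \leq t} \bar\lambda_i\Bigr) + k - j \geq \sum_{i \leq t} \beta_i \]
cells, so $\tau$ dominates $\beta$. Admissibility thus means $|\bar\lambda| + j \geq 2k$, which is \eqref{eq:linear}. Now use Theorems \ref{thm:main} and \ref{thm:rows}.
\end{proof}

\section{Hardness for Odd Cycles}
\label{sec:hard}

The proof of Theorem \ref{thm:hard} combines two known ideas. Fischer--Ikenmeyer \cite{fi} proved hardness results for plethysm by working at extreme weights, where every weight vector is a highest weight vector. Deza--Levin--Meesum--Onn \cite{dlmo} encoded \textsc{3-Partition} in extreme degree sequences of hypergraphs.

We reduce from the following problem, which is NP-complete by \cite{hww}. Given distinct positive integers $x_1 < \cdots < x_{3p}$ with sum $pt$, decide whether they can be split into $p$ triples, each with sum $t$.

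\begin{proof}[Proof of Theorem \ref{thm:hard}]
Put $x_0 \coloneqq -pt-1$ and $\theta \coloneqq t + (m-3)x_0$. Let $V$ have basis $v_0, \ldots, v_{3p}$, and let $M \subseteq V^{\otimes m}$ be the $\zeta_m^r$-eigenspace of cyclic rotation. This $\GL(V)$-module has character $L_{m,r}$. It has a weight basis with one vector for each rotation class of words whose stabilizer lies in $\ker \chi^r$. As $m$ is fixed, this basis can be listed in polynomial time.

Define the \emph{height} of a weight $\alpha$ to be $\sum_i \alpha_ix_i$. Let $U$ be the set of basis vectors of height less than $\theta$, and set
\[ b \coloneqq |U| + p, \qquad \epsilon \coloneqq ((m-3)p,1,\ldots,1), \qquad \lambda \coloneqq \epsilon + \sum_{u \in U} \wt(u). \]
The height of $\epsilon$ is $p\theta$. Hence any $b$ distinct basis vectors have total height at least that of $\lambda$. Equality holds exactly when they consist of $U$ and $p$ vectors of height $\theta$. Raising operators decrease height, so they kill every vector of weight $\lambda$ in $\bigwedge^b M$. It follows that $\lambda$ is a partition occurring in $e_b[L_{m,r}]$ if and only if there are $p$ distinct basis vectors of height $\theta$ with total weight $\epsilon$.

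Suppose such vectors exist. Together they use each of $v_1, \ldots, v_{3p}$ once, so these letters contribute between $0$ and $pt$ to each height. Since $|x_0| > pt$, each vector uses $v_0$ exactly $m-3$ times, and its other three letters give a triple with sum $t$. Conversely, a splitting into triples $\{x_i,x_j,x_l\}$ gives words $v_0^{m-3}v_iv_jv_l$ with trivial stabilizers, and hence the required vectors.

Since $|\lambda| = mb$ is polynomial in $p$, this is a polynomial reduction with unary output. If $\lambda$ is not a partition, we output the negative instance $b=2$, $\lambda = (2m)$ instead. Finally, for odd $m$ we have $\omega(e_b[L_{m,r}]) = h_b[L_{m,r}]$.
\end{proof}

\section{Beyond Narrow Characters}
\label{sec:limits}

We close by examining the hypotheses of Theorem \ref{thm:main}. The bound $q(m)$ has the right order of magnitude, and for odd $m$ it cannot be increased by more than $2$.

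\begin{example}
Let $m \geq 5$ and $b > m/2+1$. Take $F_\psi = e_b[L_{m,1}]$ and $\lambda = (n-2b+1,2b-1)$. Then $\lambda$ is $\psi$-admissible and $\lambda'$ is $\psi'$-admissible. Form $M$ as in Section \ref{sec:hard} with $V = \bC^2$, and grade it by the number of uses of the second letter. It has no basis vector of degree $0$, one of degree $1$, and at most $m/2$ of degree $2$. Every weight of $\bigwedge^b M$ thus has degree at least $2b$, so $\lambda \notin F_\psi$.
\end{example}

Short cycles can be partly accommodated. Suppose $F_\psi = F_{\psi_0}F_{\psi_1}$, where $F_{\psi_0}$ is arbitrary of degree $g$ and $\psi_1$ is narrow with $k \geq 1$ cycles. We saw that $F_{\psi_1}$ is $2k$-full. So if $\lambda_1, \lambda_1' \leq n-g-2k$, then $\lambda \in F_\psi$ exactly when the diagram $\lambda$ contains a constituent of $F_{\psi_0}$.

The decomposition of $\Lie_{(m^b)}$ is classical for $m \leq 2$. Corollary \ref{cor:rect} and Theorem \ref{thm:hard} address every other $m$ except two.

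\begin{question}
Which $S^\lambda$ occur in $\Lie_{(4^b)}$ and in $\Lie_{(6^b)}$?
\end{question}

\begin{thebibliography}{DLMO19}

\bibitem[ART25]{art}
R.~M. Adin, Y.~Roichman, and N.~Tsilevich.
\newblock Asymptotics of higher Lie characters.
\newblock arXiv:2509.12904, 2025.

\bibitem[AS18]{as}
C.~Ahlbach and J.~P. Swanson.
\newblock Cyclic sieving, necklaces, and branching rules related to Thrall's problem.
\newblock {\em Electron. J. Combin.}, 25(4):P4.42, 2018.

\bibitem[DLMO19]{dlmo}
A.~Deza, A.~Levin, S.~M. Meesum, and S.~Onn.
\newblock Hypergraphic degree sequences are hard.
\newblock {\em Bull. EATCS}, 127:63--64, 2019.

\bibitem[FI20]{fi}
N.~Fischer and C.~Ikenmeyer.
\newblock The computational complexity of plethysm coefficients.
\newblock {\em Comput. Complexity}, 29, 2020. arXiv:2002.00788.

\bibitem[FL95]{fl}
S.~Fomin and N.~Lulov.
\newblock On the number of rim hook tableaux.
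\newblock {\em Zap. Nauchn. Sem. POMI}, 223:219--226, 1995.

\bibitem[GL21]{gl}
E.~Giannelli and S.~Law.
\newblock Sylow branching coefficients for symmetric groups.
\newblock {\em J. London Math. Soc. (2)}, 103:697--728, 2021.

\bibitem[GOY21]{goy}
S.~Gao, G.~Orelowitz, and A.~Yong.
\newblock Newell--Littlewood numbers.
\newblock {\em Trans. Amer. Math. Soc.}, 374:6331--6366, 2021.

\bibitem[HJKY26]{hjky}
J.~Huh, W.-S. Jung, J.~S. Kim, and M.~Yoo.
\newblock Thrall's problem for two rows.
\newblock arXiv:2605.17880, 2026.

\bibitem[HWW08]{hww}
H.~Hulett, T.~G. Will, and G.~J. Woeginger.
\newblock Multigraph realizations of degree sequences: maximization is easy, minimization is hard.
\newblock {\em Oper. Res. Lett.}, 36:594--596, 2008.

\bibitem[Kly74]{klyachko}
A.~A. Klyachko.
\newblock Lie elements in the tensor algebra.
\newblock {\em Siberian Math. J.}, 15:914--920, 1974.

\bibitem[KW01]{kw}
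W.~Kra\'skiewicz and J.~Weyman.
\newblock Algebra of coinvariants and the action of a Coxeter element.
\newblock {\em Bayreuth. Math. Schr.}, 63:265--284, 2001.

\bibitem[Mac95]{macdonald}
I.~G. Macdonald.
\newblock {\em Symmetric functions and Hall polynomials}.
\newblock Oxford University Press, second edition, 1995.

\bibitem[Ras77]{rasala}
R.~Rasala.
\newblock On the minimal degrees of characters of $S_n$.
\newblock {\em J. Algebra}, 45:132--181, 1977.

\bibitem[Sch03]{schocker}
M.~Schocker.
\newblock Embeddings of higher Lie modules.
\newblock {\em J. Pure Appl. Algebra}, 185:279--288, 2003.

\bibitem[Sta99]{ec2}
R.~P. Stanley.
\newblock {\em Enumerative combinatorics, Vol.~2}.
\newblock Cambridge University Press, 1999.

\bibitem[Sta25]{staroletov}
A.~Staroletov.
\newblock On eigenvalues of permutations in irreducible representations of symmetric and alternating groups.
\newblock arXiv:2501.17571, 2025.

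\bibitem[Sun18]{sundaram}
S.~Sundaram.
\newblock On conjugacy classes of $S_n$ containing all irreducibles.
\newblock {\em Israel J. Math.}, 225:321--342, 2018.

\bibitem[Swa18]{swanson}
J.~P. Swanson.
\newblock On the existence of tableaux with given modular major index.
\newblock {\em Algebr. Comb.}, 1:3--21, 2018.

\bibitem[Thr42]{thrall}
R.~M. Thrall.
\newblock On symmetrized Kronecker powers and the structure of the free Lie ring.
\newblock {\em Amer. J. Math.}, 64:371--388, 1942.

\bibitem[Vel24]{velmurugan}
Velmurugan S.
\newblock On minimal polynomials of elements in symmetric and alternating groups.
\newblock arXiv:2412.20894.

\bibitem[YS21]{ys}
N.~Yang and A.~Staroletov.
\newblock The minimal polynomials of powers of cycles in the ordinary representations of symmetric and alternating groups.
\newblock {\em J. Algebra Appl.}, 20, 2021.

\end{thebibliography}

\end{document}
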